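\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dT}{d_{\mathrm{T}}}
\newcommand{\dS}{d_{\mathrm{SBM}}}
\newcommand{\dC}{d_{\mathrm{CBM}}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Stability of the tube construction via one chain of inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Zhang proved that the symplectic Banach--Mazur distance between two tubes is at most the Thompson-type distance between their Hamiltonians, provided both Hamiltonians are monotone along the Liouville flow. We deduce this from one chain of three pointwise inequalities. The argument needs only one of the Hamiltonians to be monotone, and with an explicit multiplicative constant it needs neither. We also examine their refinement through the contact Banach--Mazur distance. Its upper bound fails as stated, already on the annulus, and we prove two corrected forms.
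\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The symplectic Banach--Mazur distance, which goes back to Ostrover and Polterovich, records how much two Liouville domains must be shrunk before each fits inside the other. Let us fix the notation, following \cite{FZ26}. A Liouville domain $(W,\lambda)$ is a compact manifold on which $d\lambda$ is symplectic and the vector field $Y_\lambda$ given by $\iota_{Y_\lambda}d\lambda=\lambda$ points strictly outward along $\partial W$. Write $\sL^s_\lambda$ for the flow of $Y_\lambda$, and put $aW\coloneqq\sL_\lambda^{\ln a}(W)$ for $0<a\le1$. A Liouville embedding is an embedding that preserves the Liouville forms up to an exact form. The distance $\dS(W,V)$ is the infimum of $\ln C$ over all $C\ge1$ for which there are Liouville embeddings $i\colon\frac1CW\to V$ and $i'\colon\frac1CV\to W$ with
\begin{equation}\label{eq-SBM}
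\tfrac1{C^2}V\subset i\left(\tfrac1CW\right)\subset V,
\qquad
\tfrac1{C^2}W\subset i'\left(\tfrac1CV\right)\subset W.
\end{equation}

The domains compared in this paper are built from Hamiltonians. Let $S^1=\bR/\bZ$. For a smooth function $H\colon S^1\times W\to\bR$, define $X_{H_t}$ by $\iota_{X_{H_t}}d\lambda=dH_t$, where $H_t=H(t,\cdot)$. Let $\cH(W,\lambda)$ consist of those $H$ which vanish on $\partial W$, are independent of $t$ near $\partial W$, and satisfy
\[
\tau_H\coloneqq H+\lambda(X_{H_t})>0.
\]
The \emph{tube} of such an $H$ is the Liouville domain $\U(H)=(W_H,\hat\lambda)$, where
\[
W_H\coloneqq\{(w,z)\in W\times\bC\mid z=re^{2\pi it},\ \pi r^2\le H(t,w)\},
\qquad \hat\lambda\coloneqq\lambda+\pi r^2dt.
\]
Tubes of autonomous Hamiltonians are due to Usher \cite{Ush22}, and a time-dependent version over the ball appears in \cite{ABE25}. The general definition is that of Feng and Zhang \cite{FZ26}.

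\subsection{Thompson-type metric}
Let $\Symp(W,\lambda)$ be the group of diffeomorphisms $\varphi$ of $W$ with $\varphi^*\lambda=\lambda$. Adapting Thompson's metric on a cone \cite{Tho63}, Feng and Zhang set
\[
\dT(H,G)\coloneqq\inf\left\{\ln C\ge0\ \middle|\ \tfrac1CH\le G\circ\varphi\le CH\text{ for some }\varphi\in\Symp(W,\lambda)\right\}.
\]
Here and below, maps of $W$ act on the second variable of a Hamiltonian. Let $\cH^+(W,\lambda)$ be the set of $H\in\cH(W,\lambda)$ with $\lambda(X_{H_t})\ge0$ everywhere. The main stability theorem of \cite{FZ26}, its Theorem~1, is the following inequality for $H,G\in\cH^+(W,\lambda)$. We prove it without the sign condition on $G$.

\begin{thm}\label{thm-main}
If $H\in\cH^+(W,\lambda)$ and $G\in\cH(W,\lambda)$, then
\[
\dS(\U(H),\U(G))\le\dT(H,G).
\]
\end{thm}

The only earlier proof we know is the one in \cite{FZ26}. We keep its geometric idea, that monotonicity along the Liouville flow turns inequalities between Hamiltonians into inclusions between tubes. That proof describes the tubes rescaled by $1/C$ and $1/C^2$ through the partially defined forward flow, and checks the inner and the outer inclusions of \eqref{eq-SBM} by separate estimates \cite[Proposition~3.2]{FZ26}. It uses the monotonicity of both Hamiltonians, so the hypotheses on $G$ must also be transported to $G\circ\varphi$ (cf.\ \cite[Lemma~2.5]{FZ26}).

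Here these steps are replaced by the chain \eqref{eq-chain} in Section~\ref{sec-main}. Its middle link is the monotonicity of $H$. The first two links give one outer inclusion and the last two give the other. The inner inclusions are rescaled copies of the outer ones and need no estimate. Nothing about $G\circ\varphi$ is used except that it lies between $H/C$ and $CH$.

\begin{remark}
The argument is modeled on the classical proof that order-preserving subhomogeneous maps of a cone do not expand Thompson's metric; see for instance \cite{AGLN06}. We do not use that result.
\end{remark}

Changing the middle link removes the sign condition on $H$ as well.

\begin{prop}\label{prop-kappa}
For all $H,G\in\cH(W,\lambda)$,
\[
\dS(\U(H),\U(G))\le\kappa\,\dT(H,G),
\qquad\text{where }\kappa\coloneqq\max_{S^1\times W}\frac{H}{\tau_H}.
\]
\end{prop}

\subsection{Contact Banach--Mazur distance}
Let $\alpha_H$ be the contact form $\hat\lambda|_{\partial W_H}$. Sliding along Liouville orbits gives a contactomorphism $\varphi_{H,G}\colon\partial W_H\to\partial W_G$; see Section~\ref{ssec-radial}. Following \cite{RZ21,FZ26}, let $\dC(\alpha_H,\alpha_G)$ be the infimum of $\ln C$ over all $C\ge1$ such that
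\begin{equation}\label{eq-CBM}
\psi_1^*\varphi_{H,G}^*\alpha_G=e^f\alpha_H,\qquad |f|\le\ln C,
\end{equation}
for some contact isotopy $\{\psi_u\}_{u\in[0,1]}$ of $\partial W_H$ starting at the identity.

Theorem~2 of \cite{FZ26} refines the stability inequality to $\dS\le\dC\le\dT$ on $\cH^+(W,\lambda)$. However, $\dC$ allows only maps isotopic to the identity, whereas $\dT$ allows all of $\Symp(W,\lambda)$. The refinement holds once the two groups are matched, and this can be done on either side. Define $\dT^0$ in the same way as $\dT$, but using only those $\varphi$ that are joined to the identity by a smooth path in $\Symp(W,\lambda)$.

\begin{thm}\label{thm-contact}
If $H\in\cH^+(W,\lambda)$ and $G\in\cH(W,\lambda)$, then
\begin{gather*}
\dS(\U(H),\U(G))\le\inf_{\varphi\in\Symp(W,\lambda)}\dC(\alpha_H,\alpha_{G\circ\varphi})\le\dT(H,G),\\
\dS(\U(H),\U(G))\le\dC(\alpha_H,\alpha_G)\le\dT^0(H,G).
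\end{gather*}
\end{thm}

The second line contains the first inequality of \cite[Theorem~2]{FZ26} for every $W$. It contains the whole of that theorem when $\Symp(W,\lambda)$ is smoothly path connected. In general $\dT^0$ cannot be replaced by $\dT$.

\begin{thm}\label{thm-example}
On the annulus $(W,\lambda)=([-1,1]\times S^1,\,p\,dq)$ there are autonomous Hamiltonians $H,G\in\cH^+(W,\lambda)$ with $\dT(H,G)=0$ and $\dC(\alpha_H,\alpha_G)\ge\ln\frac54$.
\end{thm}

\begin{remark}
The proof of \cite[Theorem~2]{FZ26} ends by replacing $\alpha_{G\circ\varphi}$ with the strictly contactomorphic form $\alpha_G$. Theorem~\ref{thm-example} shows that this step can change $\dC$. Theorem~1 of \cite{FZ26} and its consequences are unaffected. Our obstruction is the area class of a Lagrangian torus, the idea behind the shape invariant of Sikorav and Eliashberg. For its earlier use in Banach--Mazur geometry, see \cite{RZ21,HZ26}.
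\end{remark}

\section{Background}

\subsection{Two identities}
The definitions of $X_{H_t}$ and $Y_\lambda$ give
\begin{equation}\label{eq-dH}
dH_t(Y_\lambda)=d\lambda(X_{H_t},Y_\lambda)=-\lambda(X_{H_t})=H-\tau_H.
\end{equation}
The Liouville field of $\hat\lambda$ is $\widehat Y=Y_\lambda+\frac12r\partial_r$, so its flow is
\begin{equation}\label{eq-flow}
\sL^s_{\hat\lambda}(w,z)=\bigl(\sL^s_\lambda(w),e^{s/2}z\bigr).
\end{equation}
Theorem~\ref{thm-main} rests on these two formulas alone, and the reader may go straight to Section~\ref{sec-main}.

\subsection{Tubes and their radial coordinates}\label{ssec-radial}
For completeness we check that $\U(H)$ and $\varphi_{H,G}$ are well defined; compare \cite[Section~4]{Ush22} and \cite[Propositions~2.1 and~4.1]{FZ26}. Let $\widehat W$ be the completion of $W$ and put $E\coloneqq\widehat W\times\bC$. On $E$ the flow \eqref{eq-flow} exists for all time.

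Let $H\in\cH(W,\lambda)$. Then $H>0$ on $S^1\times\Int W$. Otherwise some $H_t$ would have a nonpositive minimum at an interior point, and there $H=\tau_H>0$ by \eqref{eq-dH}. So $\Int W\times\{0\}$ lies in the interior of $W_H$. Extend $H$ autonomously a little beyond $\partial W$. The extension is negative there, since $dH_t(Y_\lambda)=-\tau_H<0$ on $\partial W$. Near $\partial W_H$, the compact set $W_H\subset E$ is then $\{F\le0\}$ for the smooth function $F=\pi r^2-H$, and $dF(\widehat Y)=F+\tau_H$ is positive on $\{F=0\}$. Hence $\U(H)$ is a Liouville domain.

Put $\Sk(W)\coloneqq\bigcap_{s>0}\sL_\lambda^{-s}(W)$ and $Z\coloneqq\Sk(W)\times\{0\}$. The set $Z$ is compact and invariant, and it lies in the interior of every tube. By \eqref{eq-flow}, an orbit outside $Z$ approaches $Z$ in backward time and leaves every compact set in forward time. It therefore meets $\partial W_H$. It does so exactly once, since every crossing is transverse and outward. Thus
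\[
\bR\times\partial W_H\to E\setminus Z,\qquad(s,x)\mapsto\sL^s_{\hat\lambda}(x),
\]
is a diffeomorphism. In these coordinates $\hat\lambda=e^s\alpha_H$, because $\hat\lambda(\widehat Y)=0$ and $(\sL^s_{\hat\lambda})^*\hat\lambda=e^s\hat\lambda$.

Define $\rho_H(s,x)\coloneqq e^s$ and $P_H(s,x)\coloneqq x$, and set $\rho_H\coloneqq0$ on $Z$. For every $a>0$ we have $aW_H\coloneqq\sL_{\hat\lambda}^{\ln a}(W_H)=\{\rho_H\le a\}$. The map $\varphi_{H,G}$ is $P_G|_{\partial W_H}$, with inverse $\varphi_{G,H}$, and
\begin{equation}\label{eq-proj}
P_G^*\alpha_G=\hat\lambda/\rho_G,\qquad\text{so that}\qquad\varphi_{H,G}^*\alpha_G=\alpha_H/\rho_G.
\end{equation}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $C\ge1$ and $\varphi\in\Symp(W,\lambda)$ be such that $K\coloneqq G\circ\varphi$ satisfies $\frac1CH\le K\le CH$. Put $\sigma\coloneqq\sL_\lambda^{-\ln C}\colon W\to W$. Since $dH_t(Y_\lambda)=-\lambda(X_{H_t})\le0$, the backward flow does not decrease $H$. Therefore
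\begin{equation}\label{eq-chain}
\tfrac1CK\ \le\ H\ \le\ H\circ\sigma\ \le\ C\,K\circ\sigma.
\end{equation}
By \eqref{eq-flow}, tubes are rescaled by $1/C$ through the map $S(w,z)\coloneqq(\sigma(w),z/\sqrt C)$, which keeps the angle $t$ and divides $\pi|z|^2$ by $C$. So the inequalities $\frac1CK\le H\circ\sigma$ and $\frac1CH\le K\circ\sigma$, both contained in \eqref{eq-chain}, say that
\begin{equation}\label{eq-incl}
S(W_K)\subset W_H\qquad\text{and}\qquad S(W_H)\subset W_K.
\end{equation}
Applying $S$ to these inclusions gives
\[
S^2(W_K)\subset S(W_H)\subset W_K,\qquad S^2(W_H)\subset S(W_K)\subset W_H.
\]
Finally, $\Phi\coloneqq\varphi\times\id_\bC$ maps $W_K$ onto $W_G$. It preserves $\hat\lambda$, and hence commutes with $S$. So the restrictions of $\Phi$ and $\Phi^{-1}$ are Liouville embeddings satisfying \eqref{eq-SBM} for $W_H$ and $W_G$. Thus $\dS(\U(H),\U(G))\le\ln C$, and we take the infimum over $C$.
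\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-kappa}]
Keep $C$ and $K$ as above, and now put $s\coloneqq\kappa\ln C$ and $\sigma\coloneqq\sL_\lambda^{-s}$. By \eqref{eq-dH} we have $-dH_t(Y_\lambda)\ge(\frac1\kappa-1)H$. Integrating along the backward flow gives $H\circ\sigma\ge e^{(1/\kappa-1)s}H=Ce^{-s}H$. The chain becomes
\[
e^{-s}K\ \le\ Ce^{-s}H\ \le\ H\circ\sigma\ \le\ C\,K\circ\sigma.
\]
It yields \eqref{eq-incl} for $S=\sL_{\hat\lambda}^{-s}$, and as before $\dS(\U(H),\U(G))\le s=\kappa\ln C$.
\end{proof}

\section{Proof of Theorem~\ref{thm-contact}}

Each $\varphi\in\Symp(W,\lambda)$ preserves $Y_\lambda$, so composition with $\varphi$ preserves $\cH(W,\lambda)$ by \eqref{eq-dH}. Extend $\varphi$ to $\widehat W$ so that it commutes with the Liouville flow. With $K\coloneqq G\circ\varphi$, the map $\Phi\coloneqq\varphi\times\id_\bC$ preserves $\hat\lambda$ and $Z$ and carries $W_K$ onto $W_G$. Hence $\rho_G\circ\Phi=\rho_K$ and $\dS(\U(H),\U(K))=\dS(\U(H),\U(G))$.

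\begin{proof}[Proof of the upper bounds]
Suppose that $\frac1CH\le K\le CH$. The inclusions \eqref{eq-incl} say that $\frac1C\rho_H\le\rho_K\le C\rho_H$, so $|\ln\rho_K|\le\ln C$ on $\partial W_H$. By \eqref{eq-proj}, the constant isotopy gives $\dC(\alpha_H,\alpha_K)\le\ln C$. This proves the bound by $\dT$.

Suppose also that $\{\varphi_u\}$ is a smooth path in $\Symp(W,\lambda)$ from the identity to $\varphi$. Put $\psi_u\coloneqq P_H\circ(\varphi_u\times\id_\bC)|_{\partial W_H}$. This is a composition of contactomorphisms $\partial W_H\to\partial W_{H\circ\varphi_u^{-1}}\to\partial W_H$, so $\{\psi_u\}$ is a contact isotopy starting at the identity. Since $P_G\circ P_H=P_G$, formula \eqref{eq-proj} gives
\[
\psi_1^*\varphi_{H,G}^*\alpha_G=\alpha_H/(\rho_G\circ\Phi)=\alpha_H/\rho_K.
\]
Hence $\dC(\alpha_H,\alpha_G)\le\ln C$. This proves the bound by $\dT^0$.
\end{proof}

\begin{proof}[Proof of the lower bounds]
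It suffices to show that $\dS(\U(H),\U(K))\le\dC(\alpha_H,\alpha_K)$ for every $K\in\cH(W,\lambda)$. This comparison is due to Rosen and Zhang \cite{RZ21}, and we include the standard lifting argument.

Let $\psi_u$, $f$ and $C$ be as in \eqref{eq-CBM} with $K$ in place of $G$, and write $\psi_u^*\alpha_H=e^{g_u}\alpha_H$. On $E\setminus Z=\bR\times\partial W_H$ define
\[
\Psi_u(s,x)\coloneqq(s-g_u(x),\psi_u(x)).
\]
This isotopy preserves $\hat\lambda=e^s\alpha_H$. So its generating field $X_u$ is Hamiltonian, with Hamiltonian $-\hat\lambda(X_u)$. By \eqref{eq-CBM} and \eqref{eq-proj} we have $\rho_K\circ\psi_1=e^{g_1-f}$. Hence $\rho_K(\Psi_1(s,x))=e^{s-f(x)}$, and
\begin{equation}\label{eq-lift}
\tfrac1C\rho_H\le\rho_K\circ\Psi_1\le C\rho_H.
\end{equation}

The functions $g_u$ are uniformly bounded, so trajectories starting in $\{\rho_H\ge C^{-2}\}$ avoid a fixed compact neighborhood of $Z$. Cut the Hamiltonian off inside that neighborhood so that it vanishes near $Z$. The new flow is complete, since outside a compact set it changes $s$ at bounded speed. Its time-one map $\Psi\colon E\to E$ is Hamiltonian, so $\Psi^*\hat\lambda-\hat\lambda$ is exact, and $\Psi=\Psi_1$ on $\{\rho_H\ge C^{-2}\}$.

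For $a\ge C^{-2}$, the set $\Psi(aW_H)$ is therefore the complement of $\Psi_1(\{\rho_H>a\})$. By \eqref{eq-lift},
\[
\tfrac aC\,W_K\subset\Psi(aW_H)\subset aC\,W_K.
\]
The case $a=1/C$ is the first half of \eqref{eq-SBM} with $i=\Psi$. The cases $a=C^{-2}$ and $a=1$ give the second half with $i'=\Psi^{-1}$. Hence $\dS(\U(H),\U(K))\le\ln C$.
\end{proof}

\section{Proof of Theorem~\ref{thm-example}}

The counterexample uses one external result, the value of the Lagrangian capacity of the ball. Write $B^4(a)\coloneqq\{\pi|z_1|^2+\pi|z_2|^2<a\}\subset\bC^2$.

\begin{theorem}[{Cieliebak--Mohnke \cite[Corollary~1.3]{CM18}}]\label{thm-CM}
For every embedded Lagrangian torus $L\subset B^4(a)$, the infimum of the positive symplectic areas of classes in $\pi_2(B^4(a),L)$ is at most $a/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-example}]
Here $Y_\lambda=p\,\partial_p$ and $E=\bR\times S^1\times\bC$. Choose a smooth function $h\colon[-1,1]\to[0,2]$, positive on $(-1,1)$, such that
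\[
h(\pm1)=0,\quad h'(\pm1)\ne0,\quad p\,h'(p)\le0,\quad
h\le1\text{ on }[-1,-\tfrac15],\quad h=2\text{ on }[0,\tfrac34].
\]
Put $H\coloneqq h(p)$ and $G\coloneqq h(-p)$. Both belong to $\cH^+(W,\lambda)$ by \eqref{eq-dH}. The map $(p,q)\mapsto(-p,-q)$ preserves $\lambda$ and exchanges them, so $\dT(H,G)=0$.

Suppose that \eqref{eq-CBM} holds with some $C<\frac54$. Define $j\colon\partial W_H\to CW_G$ by
\[
j(x)\coloneqq\sL_{\hat\lambda}^{-f(x)}\bigl(\varphi_{H,G}(\psi_1(x))\bigr).
\]
It is an embedding because $P_G\circ j$ is a diffeomorphism, and $j^*\hat\lambda=\alpha_H$ by \eqref{eq-CBM} and \eqref{eq-proj}. Sliding along Liouville orbits deforms $j$ to $\psi_1$, so $j$ is homotopic in $E$ to the inclusion. In particular $j^*dq-dq$ is exact.

On $W_G$ the function $p+\pi|z|^2$ is at most $\frac15+2$ where $p\le\frac15$, and at most $1+1$ where $p\ge\frac15$. The Liouville flow scales $p$ and $\pi|z|^2$ by the same factor. So on $CW_G$ we have $p>-\frac54$ and $p+\pi|z|^2\le\frac{11}5C<\frac{11}4$. The map
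\[
\iota(p,q,z)\coloneqq\Bigl(\sqrt{(p+\tfrac54)/\pi}\;e^{2\pi iq},\ z\Bigr)
\]
thus embeds the compact set $CW_G$ into $B^4(a)$ for some $a<4$. It satisfies $\iota^*\lambda_{\rm std}=\hat\lambda+\frac54dq$, where $\lambda_{\rm std}=\frac12\sum_k(x_kdy_k-y_kdx_k)$.

On the torus $T\coloneqq\{p=\frac34,\ \pi|z|^2=2\}\subset\partial W_H$ we now have
\[
(\iota\circ j)^*\lambda_{\rm std}=\tfrac34\,dq+2\,dt+\tfrac54\,j^*dq.
\]
This form is closed and cohomologous to $2\,dq+2\,dt$. Hence $\iota(j(T))$ is an embedded Lagrangian torus in $B^4(a)$, and by Stokes' theorem every disk with boundary on it has area in $2\bZ$. Since $a/2<2$, this contradicts Theorem~\ref{thm-CM}.
\end{proof}

\end{document}
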